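\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tomega}{\tilde{\omega}}
\newcommand{\bth}{\bar{\theta}}
\newcommand{\bd}{\bar{\partial}}
\newcommand{\vol}{{\rm vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{The cubic prepotentials of type IIA\\ on $SU(3)$ structure manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashani-Poor and Minasian listed constraints on the expansion forms under which type IIA on an $SU(3)$ structure manifold admits a base point independent reduction to gauged $\cN=2$ supergravity. We determine exactly which vector multiplet prepotentials these constraints allow when the torsion charges do not vanish. They are the one-modulus cubic, the homogeneous cubics $L(-1,P)$ with $P\le2$, the families $L(0,P,\dot P)$, $L(1,P)$ and $L(2,P)$, and one further cubic in seven variables. We assume neither a symmetry of the internal manifold nor consistency of the truncation. Generic intersection numbers are thus incompatible with torsion. The infinite families are realized on torus bundles over Shimura curves, by explicit moduli dependent forms built from modular forms of weight three. These reductions have arbitrarily many vector multiplets and, in general, non-symmetric scalar manifolds.
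\end{abstract}

\section{Introduction}

A gauged supergravity is specified by two kinds of data, the geometry of its scalar manifold and a set of charges. In a Calabi-Yau compactification with flux, the two are chosen independently: the manifold supplies the prepotentials, and the flux supplies the charges. Mirror symmetry suggests that further charges come from the intrinsic torsion of an $SU(3)$ structure \cite{GLMW,AFTV,GLW}. Both kinds of data then originate in the same internal geometry, and it is no longer clear that one can be prescribed without regard to the other.

The reduction on such a manifold uses a finite set of forms in place of the harmonic ones. Kashani-Poor and Minasian \cite{KM} observed that these forms should be allowed to vary with the moduli, as harmonic forms do. They derived nine conditions under which the reduction still yields the special geometry of $\cN=2$ supergravity. They remarked that the conditions look very restrictive, and left open what the solutions are.

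Solutions were subsequently found on nearly K\"ahler manifolds \cite{K} and on cosets \cite{CK}. Their forms are moduli independent, so that the three conditions which govern moduli dependence hold trivially. A moduli dependent basis of eigenforms of the Laplacian was tried in \cite{CK}, and violates the conditions. The strongest general results we know of concern consistent truncations defined by a generalized $G$-structure with constant singlet torsion \cite{CJPW}. For continuous structure groups, the candidate 4d theories were classified in \cite{JPP}. Their scalar manifolds are symmetric and their number of multiplets is bounded. That classification is algebraic and leaves the existence of the internal manifolds aside. It also does not cover forms that vary with the moduli in the manner of harmonic forms.

In this paper, we solve the conditions of \cite{KM} as far as the vector multiplet prepotential is concerned. The result has two halves. First, any nonzero torsion charge forces the cubic form $d_{ijk}$ into an explicit list, which has finitely many entries for each number of vector multiplets. Second, every entry occurs on a smooth compact manifold. Moduli independent forms can never give more than nine vector multiplets, whereas the list contains infinite families. To our knowledge, the forms we construct for these families are the first explicit moduli dependent solutions of the conditions with torsion.

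Section \ref{s:cond} recalls the conditions and states the classification. In section \ref{s:metric}, we show that the torsion acts on the space of 2-forms by Jordan multiplication, and use this to determine $d_{ijk}$ in all but two degenerate cases. These are settled in section \ref{s:deg}. Section \ref{s:ex} contains the constructions.

\section{The conditions and their solutions}\label{s:cond}

Let $X$ be a compact connected 6-manifold without boundary, with a smooth family of $SU(3)$ structures
\[
J=v^i\omega_i\,,\qquad \Omega=X^A\alpha_A-G_A\beta^A\,.
\]
The setting is that of \cite{KM}. The $v^i$ range over an open subset of $\IR^n$, and the $X^A$ over a complex open set. The $G_A$ derive from a prepotential $G$ with $\im G_{AB}$ invertible. The norm of $\Omega$ is constant on $X$, and the $v^i$ are varied at fixed $\Omega$. The expansion forms are real and may depend on the moduli. In the numbering of \cite{KM}, they are subject to the following conditions.

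\begin{itemize}
\item[1, 2.] The matrix $g_{ij}=\int\omega_i\wedge*\omega_j$ is invertible. One sets $\tomega^i=g^{ij}*\omega_j$.
\item[3.] The $\alpha_A,\beta^A$ are a symplectic basis of a space of 3-forms closed under $*$.
\item[4.] The forms $\alpha_A-G_{AB}\beta^B-\kappa_A\Omega$ are of type $(2,1)$ for suitable $\kappa_A$.
\item[5.] With constant integral charge matrices $e$ and $m$,
\[
d^\dagger\omega_i=0\,,\qquad d\omega_i=m_i{}^A\alpha_A+e_{iA}\beta^A\,,
\]
\[
d\alpha_A=e_{iA}\tomega^i\,,\qquad d\beta^A=-m_i{}^A\tomega^i\,.
\]
\item[6.] $\omega_i\wedge\Omega=0$ and $d(\omega_i\wedge J)=0$.
\item[$*$7.] $v^i\partial_j\omega_i=0$, that is, $\omega_j=\partial_jJ$.
\item[$*$8.] $d_{ijk}=\int\omega_i\wedge\omega_j\wedge\omega_k$ is moduli independent.
\item[$*$9.] The $X^C$-derivatives of $\alpha_A,\beta^A$ have vanishing symplectic pairing with all $\alpha_B,\beta^B$.
\end{itemize}

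The special K\"ahler geometry of the $n$ vector multiplets is determined by
\[
K(v)=\tfrac16\,d_{ijk}v^iv^jv^k\,.
\]
To state which $K$ occur, we recall some of the cubics of de Wit and Van Proeyen \cite{dWVP}, all of which define homogeneous special geometries. The cubic $L(-1,P)$ is $xy^2-y|z|^2$, with $x,y\in\IR$ and $z\in\IR^P$. The others we need have the form
\begin{equation}\label{L}
K=x\det y-\sum_r z_r^\dagger\,y^\#z_r\,,
\end{equation}
where $x\in\IR$, $y$ is a $2\times2$ matrix, and $y^\#=(\det y)\,y^{-1}$:
\begin{center}
\begin{tabular}{llll}
 & $y$ & vectors $z_r$ & $n$\\ \hline
$L(0,P,\dot P)$ & real diagonal & $P$ in $\IR\oplus0$, $\dot P$ in $0\oplus\IR$ & $3+P+\dot P$\\
$L(1,P)$ & real symmetric & $P$ in $\IR^2$ & $4+2P$\\
$L(2,P)$ & hermitian & $P$ in $\IC^2$ & $5+4P$
\end{tabular}
\end{center}

\begin{theorem}
A cubic form $K$ arises from a solution of conditions 1 to $*$9 with $(e,m)\neq0$ if and only if, up to a real linear change of variables, it is one of
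\begin{itemize}
\item[(a)] $x^3$, or $L(-1,P)$ with $P=0,1,2$;
\item[(b)] $L(0,P,\dot P)$, $L(1,P)$ or $L(2,P)$, with arbitrary $P,\dot P\ge0$;
\item[(c)] $\det S-S_{11}w^2$, with $S$ a real symmetric $3\times3$ matrix and $w\in\IR$.
\end{itemize}
\end{theorem}

For $n\ge2$, every cubic in the list has a nonzero critical point, so a generic cubic does not occur. For example, the bicubic Calabi-Yau in $\mathbb{P}^2\times\mathbb{P}^2$ has $K\propto v^1v^2(v^1+v^2)$, while the only entry with $n=2$ is $xy^2$. No nonzero charge matrix is therefore compatible with its intersection numbers.

\section{Analysis of the metric sector}\label{s:metric}

\subsection{The torsion as a matrix}

Let $Q\neq0$ be the span of the covectors $e_{iA}$ and $m_i{}^A$, labelled by $A$. By condition 5,
\[
\rho:=\re d\Omega=\xi_i\tomega^i\,,\qquad \xi_i=\re(X^Ae_{iA}+G_Am_i{}^A)\,.
\]
As $\im G_{AB}$ is invertible, $X^A\mapsto\re(X^A,G_A)$ is a local diffeomorphism. Hence $\xi$ sweeps out an open subset of $Q$. We fix $X^A$ such that $\xi\ne0$, and vary only $v$. The form $\rho$ is then independent of $v$, yet lies in the span of the $\tomega^i(v)$ for every $v$. This is the source of all the restrictions below.

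Let $\vol$ be the constant multiple of $i\Omega\wedge\bar\Omega$ with total volume one, and write $\langle f\rangle=\int f\,\vol$. Choose local $(1,0)$ coframes with $\prod_k i\theta^k\wedge\bth^k=\vol$, and identify a real $(1,1)$-form $ia_{kl}\theta^k\wedge\bth^l$ with the hermitian matrix $a$. Then $a\wedge a\wedge a=6\det a\,\vol$ and $a\wedge b\wedge c=\tr((a\times b)c)\,\vol$, where
\[
a\times b=2a\circ b-(\tr a)b-(\tr b)a+(\tr a\tr b-\tr ab)1\,,\qquad a\circ b=\tfrac12(ab+ba)\,.
\]
Let $H(v)$ be the matrix of $J$, and define the $v$-independent hermitian matrix $R$ by $a\wedge\rho=\tr(Ra)\,\vol$. Since the norm of $\Omega$ is constant, $\det H$ is constant on $X$. Moreover $a\wedge*b=\det H\,\tr(H^{-1}aH^{-1}b)\,\vol$. We therefore have, at each point of $X$,
\begin{equation}\label{basic}
\partial_iH=\omega_i\,,\qquad \det H=K(v)\,,\qquad HRH=Y^i(v)\,\omega_i\,,
\end{equation}
with $Y^i=Kg^{ij}\xi_j$. It follows that $\tr(H^{-1}\omega_i)=\partial_i\log K$ is constant on $X$. So are $\tr RH=Y^i\partial_i\log K$ and its derivative $\tr R\omega_i$. The standard identity
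\begin{equation}\label{star}
*\omega_i=\tfrac12\tr(H^{-1}\omega_i)\,J\wedge J-\omega_i\wedge J
\end{equation}
gives $g_{ij}=-K\partial_i\partial_j\log K$.

Pick a point $v_0$. After a constant rescaling of the $\omega_i$, we may assume $K(v_0)=1$, and choose the coframe such that $H(v_0)=1$. (Integrality of the charges plays no role in this section or the next.) Let $V\cong\IR^n$ be the span of the $\omega_i(v_0)$. It contains $1$ and $R$. For $a\in V$, the functions $\tr a$ and $\tr Ra$ are constant, and $K(a)=\langle\det a\rangle$. We use the scalar product $(a,b)=\langle\tr ab\rangle$, and write $a^\perp$ for the component orthogonal to $V$.

The moduli dependence of the forms is measured by the symmetric expression
\[
\sigma(a,b)=\partial_a\partial_bH(v_0)\,,\qquad a,b\in V\,.
\]
Condition $*$7 gives $\sigma(1,a)=0$. The derivative of condition $*$8 in a direction $l\in V$ reads
\begin{equation}\label{eight}
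(\sigma(l,a),b\times c)+(\sigma(l,b),a\times c)+(\sigma(l,c),a\times b)=0\,.
\end{equation}

\begin{lemma}
For all $a,b\in V$, we have $\sigma(a,b)\perp V$ and $R\circ a\in V$. Furthermore,
\begin{gather}
\sigma(R\circ a,b)=\sigma(a,R\circ b)\,,\label{symm}\\
aRb+bRa+2R\circ\sigma(a,b)-2\sigma(R\circ a,b)\in V\,.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Note that $b\times1=(\tr b)1-b$. Equation (\ref{eight}) with $b=c=1$ gives $(\sigma(l,a),1)=0$. With only $c=1$, it then says that $(\sigma(l,a),b)$ is antisymmetric in $a,b$. Being symmetric in $l,a$, this tensor vanishes.

Differentiating the last equation in (\ref{basic}) gives
\[
2R\circ a=(\partial_aY^i)\,\omega_i+\sigma(R,a)\,.
\]
By constancy of the traces, $R\times a-2R\circ a\in V$. Hence $\sigma(R,a)=(R\times a)^\perp$. Now (\ref{eight}) with all arguments equal to $R$ gives $\|\sigma(R,R)\|^2=0$. With $l=c=R$ and $b=a$, it then gives $\|\sigma(R,a)\|^2=0$. Thus $2R\circ a=(\partial_aY^i)\omega_i\in V$.

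Since $v_0$ was arbitrary, we have shown that
\[
Y^i\partial_i\omega_j=0\,,\qquad \omega_jRH+HR\omega_j=(\partial_jY^i)\,\omega_i
\]
hold for all $v$. The derivative of the first identity is $2\sigma(R\circ a,b)=-Y^i\partial_i\partial_a\partial_bH$, which proves (\ref{symm}). The derivative of the second is (\ref{second}).
\end{proof}

By the lemma, all powers of $R$ lie in $V$ and have constant trace. The eigenvalues of $R$ are therefore constant on $X$, and its spectral projectors lie in $V$. Similarly, $\tr R^ka=\tr\,(R\circ)^ka$ is constant for $a\in V$. So each diagonal block of $a$, relative to the eigenspaces of $R$, has constant trace. We can now decompose $V$ into eigenspaces of $R\circ$, as in the Peirce decomposition of a Jordan algebra \cite{FK}. From here on, we take $v_0$ to be a point at which $RH(v)$ has the largest number of distinct eigenvalues.

\subsection{Distinct eigenvalues}

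Suppose $R=\diag(\lambda_1,\lambda_2,\lambda_3)$ with distinct entries, ordered such that $\lambda_1\lambda_2\ne0$. The diagonal entries of elements of $V$ are constant, and the numbers $\frac12(\lambda_k+\lambda_l)$, $k<l$, are distinct. Hence
\[
V=\IR^3\oplus V_{12}\oplus V_{13}\oplus V_{23}\,,
\]
where $\IR^3$ stands for the constant diagonal matrices, and elements of $V_{kl}$ have only $kl$ and $lk$ entries. For $a\in V_{kl}$, set $\nu(a)=\langle|a_{kl}|^2\rangle$.

Take $a\in V_{13}$ and $b\in V_{12}$. By (\ref{symm}), $\sigma(a,b)=0$. By (\ref{second}), $aRb+bRa=\lambda_1(ab+ba)$ then lies in $V$, so
\[
M_b\,a:=ab+ba\in V_{23}\,.
\]
Next, consider (\ref{second}) for the pair $(a,a)$. Its 33 entry shows that $\lambda_1|a_{13}|^2+\frac12(\lambda_3-\lambda_1)\sigma(a,a)_{33}$ is constant. As $\sigma(a,a)\perp V$, the function $\sigma(a,a)_{33}$ has mean zero, and
\[
\sigma(a,a)_{33}=\frac{2\lambda_1}{\lambda_1-\lambda_3}\left(|a_{13}|^2-\nu(a)\right).
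\]
Equation (\ref{eight}) with arguments $(a,a,b,b)$ says that $\sigma(a,a)$ is orthogonal to $b\times b=\diag(0,0,-2|b_{12}|^2)$. Therefore $\langle|a_{13}|^2|b_{12}|^2\rangle=\nu(a)\nu(b)$, that is,
\[
\nu(M_b\,a)=\nu(b)\,\nu(a)\,.
\]
The same argument applies with the indices 1 and 2 exchanged. So $M_b$ is a symmetric operator on $V_{13}\oplus V_{23}$ which exchanges the summands and satisfies the Clifford relation $M_b^2=\nu(b)$.

The cubic evaluated on $\diag(y_1,y_2,x)+b+a+a'$, with $a'\in V_{23}$, is
\[
K=x\,(y_1y_2-\nu(b))-y_2\,\nu(a)-y_1\,\nu(a')+(M_b\,a',a)\,.
\]
Let $q=\dim V_{12}$. If $V_{13}\oplus V_{23}=0$, this is $L(0,q,0)$ after renaming the variables. Otherwise, pick a point of $X$ at which some element of $V_{13}\oplus V_{23}$ is nonzero. Pointwise, $M_b^2$ is multiplication by $|b_{12}|^2$, so $|b_{12}|^2=\nu(b)$ at this point for all $b$. Evaluation there embeds $V_{12}$ into $\IC$, and $q\le2$.

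For $q=0$, we have $L(0,P,\dot P)$. For $q=1,2$, choose a $\nu$-orthonormal basis $b_1,\dots,b_q$, and identify $V_{23}$ with $V_{13}$ via $M_{b_1}$. For $q=1$, this puts $K$ in the form $L(1,P)$. For $q=2$, the operator $M_{b_2}M_{b_1}$ is an orthogonal complex structure on $V_{13}$, and a unitary basis puts $K$ in the form $L(2,P)$.

\subsection{Repeated eigenvalues}\label{s:rep}

Suppose $R$ has a repeated eigenvalue $\mu$. At $v_0+\epsilon a$, the spectrum of $RH$ is that of $R+\epsilon R\circ a+O(\epsilon^2)$. By our choice of $v_0$, the eigenvalue $\mu$ cannot split. If $\mu\ne0$, first order perturbation theory therefore forces the corresponding block of each $a\in V$ to be a multiple of the identity. The multiple is constant, since the trace of the block is. In particular, $R=\mu1$ implies $n=1$ and $K=x^3$.

There remains $R=\lambda E+\mu F$, with $E=\diag(1,0,0)$, $F=1-E$ and $\lambda\neq\mu$. The eigenspaces of $R\circ$ give
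\[
V=\IR E\oplus Z\oplus W\ \ni\ \begin{pmatrix}x&\zeta^\dagger\\ \zeta&w\end{pmatrix}.
\]
For $a\in Z$, equation (\ref{second}) and $\sigma(a,a)\perp V$ show that the lower block of $\sigma(a,a)$ is $\frac{2\lambda}{\lambda-\mu}(\zeta\zeta^\dagger)^\perp$. Also, $a\times a=2(\zeta\zeta^\dagger-|\zeta|^2F)$. So (\ref{eight}) with all arguments equal to $a$ becomes
\begin{equation}\label{quartic}
\lambda\left((\zeta\zeta^\dagger)^\perp,\ \zeta\zeta^\dagger-|\zeta|^2F\right)=0\,.
\end{equation}

If $\mu\neq0$, then $W=\IR F$ and $K=xy^2-y\langle|\zeta|^2\rangle$. This is $L(-1,P)$ with $P=\dim Z$. Here $(\zeta\zeta^\dagger)^\perp=\zeta\zeta^\dagger-\frac12\langle|\zeta|^2\rangle F$, and (\ref{quartic}) reads $\lambda\langle|\zeta|^2\rangle^2=0$. Hence $P=0$ unless $\lambda=0$.

If $\mu=0$ and $Z=0$, then $K=x\langle\det w\rangle$. The quadratic form $\langle\det w\rangle$ is positive on $F$ and negative definite on the traceless elements of $W$. So $K$ is $L(-1,0)$ or $L(0,P,0)$.

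Two cases are left:
\begin{itemize}
\item[(A)] $R=\lambda E$ and $Z\ne0$, where we must identify $K$;
\item[(B)] $R=\mu F$, where we must show $\dim Z\le2$.
\end{itemize}
We may assume $\dim Q=1$ in treating them. Indeed, the ratio
\[
\frac{(\tr RH)^2}{\tr (RH)^2}=\frac{(\xi_iv^i)^2}{Kg^{ij}\xi_i\xi_j}
\]
equals 1 in case (A) and 2 in case (B). If $\dim Q\ge2$, these values define proper quadrics in $Q$ at given $v$, since $g^{ij}$ is positive and independent of the $X^A$. We can then choose the $X^A$ and shrink the range of $v$ at the outset, such that neither value is taken.

\section{The two degenerate cases}\label{s:deg}

\subsection{The structure equations}

We stay at $v_0$ and regard the elements of $V$ as 2-forms again. As $\dim Q=1$, condition 5 gives $da=\tr(Ra)\gamma$ for a single real 3-form $\gamma$, and $d\Omega$ is a nonzero constant multiple of $\rho$. Since $\tr R\ne0$, condition 6 applied to $a=J$ gives $J\wedge\gamma=0$. Applied to general $a$, it then gives
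\begin{equation}\label{gamma}
a\wedge\gamma=0\qquad\text{for all }a\in V\,.
\end{equation}
In case (A), the elements of $Z\oplus W$ are closed, and $F^2=F\wedge F\propto\rho$ is exact. In case (B), the elements of $\IR E\oplus Z$ are closed, and $E\wedge F\propto\rho$ is exact.

Locally, write $E=i\theta\wedge\bth$ and $\Omega=\theta\wedge\varpi$. Let $N\subset T^*X$ be the orthogonal complement of $\theta,\bth$, complexified where needed. Then $F$ and $\varpi$ lie in $\Lambda^2N$, and $\varpi\wedge\bar\varpi$ is a constant multiple of $F^2$. By (\ref{gamma}), $F^2$ is closed. So $N$ is the conormal bundle of a foliation by oriented surfaces, which we call the leaves. They are complete, as $X$ is compact. The Lie derivative defines a flat connection on $N$ along each leaf.

We can write
\begin{equation}\label{dtheta}
d\theta=i\cA\wedge\theta+\tau\wedge\bth+T\,,\qquad \tau\in N\,,\quad T\in\Lambda^2N\,.
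\end{equation}
The $N$ component of $\cA$ is real because $dE\wedge F=0$, and we fix the undetermined $\theta$ component by making all of $\cA$ real. Then $\cA$ is a connection for phase rotations of $\theta$, and $d\cA$ is a global closed 2-form. The forms $\theta,T,\tau,\varpi$ have charges $1,1,2,-1$, and we set $D=d-ik\cA$ on forms of charge $k$.

The form $\rho$ has no term that contains $\bth$ but not $\theta$. The same must hold for $d\Omega$, so $\tau\wedge\varpi=0$, and $\tau$ is of type $(1,0)$. The derivative of (\ref{dtheta}) is
\begin{equation}\label{bianchi}
(i\,d\cA-\tau\wedge\bar\tau)\wedge\theta+D\tau\wedge\bth+DT-\tau\wedge\bar T=0\,.
\end{equation}

\subsection{Torsion of rank one}

In case (A), we will show that the geometry transverse to the leaves is flat, and that $V$ consists of parallel forms.

{\it The transverse geometry is K\"ahler.} From $d\Omega\propto F^2$, we get $\theta\wedge D\varpi=0$. As $N$ is integrable, $D\varpi=\theta\wedge\Theta$ with $\Theta\in\Lambda^2N$. Differentiating $\varpi\wedge\varpi=0$, $\varpi\wedge F=0$ and $\varpi\wedge\bar\varpi\propto F^2$ shows that $\Theta$ is primitive of type $(1,1)$. In particular $D\varpi\wedge\bar\varpi=0$, and the derivative of this relation is
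\[
i\,d\cA\wedge\varpi\wedge\bar\varpi=\theta\wedge\bth\wedge\Theta\wedge\bar\Theta\,.
\]
The left side integrates to zero, because $F^2$ is exact. The right side is a nonzero constant times $|\Theta|^2\vol$. Hence $D\varpi=0$.

It follows that $d\cA\wedge\varpi=d\cA\wedge\bar\varpi=0$, so $d\cA\in\Lambda^2N$. We can thus choose the phase of $\theta$ locally such that $\cA$ descends to the local space of leaves. So do $F$ and $\varpi$. The equations $dF=0$ and $d\varpi=-i\cA\wedge\varpi$ make this space a K\"ahler surface with Ricci form $-d\cA$.

{\it It is Ricci flat.} Along a leaf, $\cA$ is flat and $D\theta=0$. The universal cover of the leaf is therefore $\IC$, with $\theta=dt$ in a parallel gauge. The flat connection on $N$ preserves the metric and the types. So a smooth section of $\Lambda^kN$, of any charge, gives a bounded vector valued function on $\IC$. We write $\partial,\bd$ for its derivatives with respect to $t,\bar t$.

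The $\theta\wedge\bth$ component of (\ref{bianchi}) is $\partial\tau=0$. By Liouville's theorem, $\tau$ is constant along the leaves, and descends to the K\"ahler surface. The components with a single $\theta$ or $\bth$ are
\[
\partial T=\tau\wedge\bar\tau-i\,d\cA\,,\qquad \bd T=-D\tau\,.
\]
The right sides are constant along the leaves and $T$ is bounded, so they vanish. The Ricci form is thus $i\tau\wedge\bar\tau\ge0$, and $\tau\otimes\varpi\otimes\varpi$ is a holomorphic tensor.

We now use Bochner's formula \cite{YB}. A covariant holomorphic tensor $\beta$ on a K\"ahler manifold satisfies
\begin{equation}\label{bochner}
g^{k\bar l}\partial_k\partial_{\bar l}|\beta|^2=|\nabla\beta|^2+{\rm Ric}(\beta,\bar\beta)\,,
\end{equation}
with the Ricci tensor acting on each index in turn. For $\beta=\tau\otimes\varpi\otimes\varpi$, the last term is a positive multiple of $|\tau|^4$. Evaluating at a maximum of $|\tau|^2$ on $X$ gives $\tau=0$. Hence $d\cA=0$.

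{\it It is flat.} An element of $Z$ has the form $\theta\wedge\bar\zeta+\bth\wedge\zeta$. Here $\zeta\in N$ is a $(1,0)$-form of charge 1, whose components are the vector $\zeta$ of section \ref{s:rep} up to a constant factor. The $\theta\wedge\bth$ component of the closedness condition is $\partial\zeta=\bd\bar\zeta$. The two sides have different types, so both vanish, and $\zeta$ is constant along the leaves by Liouville's theorem. The $\bth$ component then gives $D\zeta=0$.

By (\ref{bochner}), $|\zeta|^2$ is subharmonic on the local leaf spaces. It attains its maximum on $X$, so it is constant by the strong maximum principle, and $\zeta$ is parallel. As $Z\ne0$, the local holonomy is a subgroup of $SU(2)$ fixing a vector. The transverse metric is therefore flat.

An element of $W$ is a closed $(1,1)$-form of constant trace on the local leaf spaces, hence harmonic. By flatness, its squared norm is subharmonic, and the same argument shows that it is parallel.

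{\it The cubic.} We conclude that $\tr a^2$ and $\det a$ are constant on $X$ for all $a\in V$. Evaluation at a point thus embeds $V$ into the hermitian $3\times3$ matrices, with $K=\det$. Since $|\zeta|^2$ is constant, (\ref{quartic}) gives $\|(\zeta\zeta^\dagger)^\perp\|^2=0$. So $Z$ is a nonzero real subspace of $\IC^2$, and $W$ contains the identity and all $\zeta\zeta^\dagger$. The action of $GL(2,\IC)$ only rescales $K$, and we are left with the following possibilities.
\begin{itemize}
\item $Z$ lies in a complex line, which a unitary rotation makes the first axis. Then $W$ contains the diagonal matrices, and $K=xw_{11}w_{22}-x|w_{12}|^2-w_{22}|\zeta|^2$ is of type $L(0,P,\dot P)$.
\item $Z=\IR^2$. Then $W$ contains the real symmetric matrices. If it contains nothing else, $K$ is $L(1,1)$. Otherwise $W$ consists of all hermitian matrices, and $K$ is the cubic (c).
\item $Z=\IR\oplus\IC$. Then $V$ consists of all hermitian matrices with real 12 entry. Taking the upper $2\times2$ block as $y$ and the third column as $(z_1+iz_2,x)$ exhibits $K$ as $L(1,2)$.
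\item $Z=\IC^2$. Then $V$ consists of all hermitian matrices, and $K$ is $L(2,1)$.
\end{itemize}

\subsection{Semidefinite torsion of rank two}

In case (B), $dE=0$ gives $T=0$. Wedging (\ref{bianchi}) with $\bth\wedge F$ yields
\[
(i\,d\cA-\tau\wedge\bar\tau)\wedge E\wedge F=0\,.
\]
As $E\wedge F$ is exact and $\tau$ is of type $(1,0)$, integration gives $\tau=0$. So $d\theta=i\cA\wedge\theta$, and $\theta$ is locally proportional to $dt$ for a complex function $t$. Together with four functions constant on the leaves, $t$ provides local coordinates on $X$. We write $\partial,\bd$ for the derivatives with respect to $t,\bar t$ in these coordinates.

By (\ref{gamma}), $dF=dt\wedge\partial F+d\bar t\wedge\bd F$ and $F\wedge\partial F=0$. Let $\Psi$ be the $(2,0)$ part of $\partial F$. Differentiating $F\wedge\bar\Omega=0$ shows that $dt\wedge\Psi$ is a nonzero constant multiple of $\Omega$. We can hence write
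\[
\partial F=\Psi+s\bar\Psi+\eta\,,
\]
with $s$ a function and $\eta\in\Lambda^2N$ primitive of type $(1,1)$.

Write $a\in Z$ as $a=dt\wedge\bar\zeta+d\bar t\wedge\zeta$, with $\zeta\in N$ of type $(1,0)$. The equations $da=0$ and $a\wedge dF=0$ imply
\begin{equation}\label{zeta}
\partial\zeta=\bd\bar\zeta\,,\qquad \zeta\wedge\partial F=\bar\zeta\wedge\bd F\,.
\end{equation}

{\it Suppose $s\neq0$ somewhere.} The $(1,2)$ part of the second equation is $s\,\zeta\wedge\bar\Psi=\bar\zeta\wedge\bar\eta$. Where $s\ne0$, it cannot hold for both $\zeta$ and $i\zeta$ unless $\zeta=0$. Solutions that are independent over $\IR$ are therefore independent over $\IC$. So the values of $Z$ at such a point span a space of real dimension at most two.

Choose a connected open subset of $\{s\ne0\}$ on which this dimension takes its largest value $k\le2$, and on which $a_1,\dots,a_k\in Z$ form a pointwise basis. There, any $a\in Z$ equals $\sum f_ra_r$ for real functions $f_r$. The $(2,1)$ part of $da=0$ is
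\[
\sum_r(df_r)^{1,0}\wedge(dt\wedge\bar\zeta_r+d\bar t\wedge\zeta_r)=0\,.
\]
The terms containing $\bar\zeta_r$ give $(df_r)^{1,0}=c_r\,dt$, and those containing $d\bar t$ then give $\sum c_r\zeta_r=0$. Hence the $f_r$ are constant.

The form $a-\sum f_ra_r$ is closed, and coclosed by condition 5. A harmonic form on a connected manifold that vanishes on an open set vanishes identically \cite{AKS}. Thus $\dim Z\le2$.

{\it Suppose $s=0$ everywhere.} We show that the leaves are spheres, and deduce $Z=0$. On $\Lambda^2N$, define a bilinear form by $\alpha\wedge\beta=\{\alpha,\beta\}F^2$. It is independent of $t$, since $F^2$ is closed. Set $h=\{\Psi,\bar\Psi\}>0$. As $\Omega$ has constant norm, $h|dt|^2$ is a constant multiple of the metric of the leaves.

From $d\Omega\propto E\wedge F$, we see that $\bd\Psi$ is proportional to $F$. Differentiating $\{\Psi,F\}=\{\Psi,\Psi\}=0$ and the definition of $h$, we find
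\[
\bd\Psi=-hF\,,\qquad \partial\Psi=(\partial\log h)\Psi+\eta'\,,
\]
with $\eta'$ primitive of type $(1,1)$. Hence
\[
\partial\bd h=\bd\{\partial\Psi,\bar\Psi\}=-h^2+\frac{|\partial h|^2}{h}+\{\eta',\bar\eta'\}\,.
\]
The last term is nonpositive. The Gauss curvature $-2h^{-1}\partial\bd\log h$ is therefore at least 2, and each leaf is a 2-sphere by the Bonnet--Myers theorem.

On such a leaf, the flat bundle $N$ is trivial with fiber $\IR^4$. By the first equation in (\ref{zeta}), the $\IR^4$-valued 1-form $\bar\zeta\,dt+\zeta\,d\bar t$ is closed. So $\bar\zeta=\partial f$ and $\zeta=\bd f$ for some $f:S^2\to\IR^4$. Using both equations in (\ref{zeta}), we obtain an identity of $\Lambda^4\IR^4$-valued forms on the leaf,
\[
d\left[(f\wedge\bar\zeta\wedge F)\,dt+(f\wedge\zeta\wedge F)\,d\bar t\,\right]=2\,(\bar\zeta\wedge\zeta\wedge F)\,dt\wedge d\bar t\,.
\]
The right side has a fixed sign, so $\zeta=0$ by Stokes' theorem. Thus $Z=0$. This completes the proof that $K$ must belong to the list.

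\section{Constructing the expansion forms}\label{s:ex}

\subsection{A criterion}\label{s:crit}

All but two of the cubics can be realized with the universal hypermultiplet alone. Let $\Omega$ be a nowhere vanishing $(3,0)$-form such that $d\Omega=\rho$ is real, nonzero and of type $(2,2)$, with matrix $R$. Let $H(v)$ be a family of positive $(1,1)$-forms, homogeneous of degree one, with $\omega_i=\partial_iH$ linearly independent. Suppose that
\begin{itemize}
\item[(i)] $\det H$ is constant on $X$, and $\int\omega_i\wedge\omega_j\wedge\omega_k$ is independent of $v$;
\item[(ii)] each $d\omega_i$ is a constant, $v$-independent multiple of $\im\Omega$;
\item[(iii)] $HRH$ lies in the real span of the $\omega_i(v)$.
\end{itemize}
Then all nine conditions hold, with $\alpha+i\beta$ the normalized $\Omega$ and $G_0=-iX^0$.

Indeed, conditions 1 to 4 and $*$7 to $*$9 are immediate. Condition 6 follows from (ii) by type, and $d^\dagger\omega_i=0$ then follows from (\ref{star}) and (i). By (iii), $d\alpha$ is a combination of the $\tomega^i$. Integration by parts identifies the coefficients with those in $d\omega_i=e_i\beta$. A linear change of the $v^i$ makes $e=(1,0,\dots,0)$.

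The cubic $x^3$ is obtained in this way from any compact strictly nearly K\"ahler 6-manifold \cite{K}.

\subsection{Torus bundles over Shimura curves}

The manifolds for part (b) of the theorem are Kuga's families of abelian surfaces \cite{Kuga}. We reverse the complex structure on their fibers, as Eells and Salamon did for twistor spaces \cite{ES}. The metrics will be of semi-flat type, as in \cite{GSVY}.

Let ${\cal O}$ be an order in an indefinite quaternion division algebra over $\mathbb{Q}$. It is a lattice in the space $M_2(\IR)$ of real $2\times2$ matrices. Let $\Gamma\subset SL(2,\IR)$ be a torsion-free subgroup of finite index in its units of norm one. The quotient $\Sigma=\Gamma\backslash\mathbb{H}$ of the upper half plane is compact. Its genus $g\geq2$ can be made arbitrarily large by passing to subgroups. We set
\[
X=\Gamma\backslash\left(\mathbb{H}\times M_2(\IR)/{\cal O}\right),
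\]
with $\Gamma$ acting on the second factor by left multiplication.

Let $t$ be the coordinate on $\mathbb{H}$, and $(p^k,q^k)^T$, $k=1,2$, the columns of the matrix. Under $t\mapsto(at+b)/(ct+d)$, the forms $\phi^k=dp^k-t\,dq^k$ are multiplied by $(ct+d)^{-1}$. Define the $(1,0)$ coframe
\[
\theta^k=\frac{\bar\phi^k}{\sqrt{\im t}}\quad(k=1,2)\,,\qquad \theta^3=\frac{dt}{\im t}\,.
\]
The forms $\Omega=\theta^1\wedge\theta^2\wedge\theta^3$, $E_3=i\theta^3\wedge\bth^3$ and $\theta^k\wedge\bth^l$ with $k,l\le2$ are invariant. Using $dq^k=(\bar\phi^k-\phi^k)/(2i\im t)$, one computes
\begin{equation}\label{kuga}
d(\theta^k\wedge\bth^l)=-\epsilon^{kl}\im\Omega\,,\qquad
d\Omega=\tfrac12E_3\wedge(\theta^1\wedge\bth^2+\bth^1\wedge\theta^2)\,.
\end{equation}
Thus $d\Omega$ is real, and $R$ is a nonzero traceless constant matrix in the upper $2\times2$ block. After a constant $SU(2)$ rotation of $\theta^1,\theta^2$, we have, up to a factor,
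\[
R=\diag(R_0,0)\,,\qquad R_0=\diag(1,-1)\,.
\]

If $f$ is a holomorphic modular form of weight three for $\Gamma$, then $f\,dt\wedge\phi^k$ is invariant and closed. Due to the reversal on the fibers, it is of type $(1,1)$. Such $f$ are the sections of a line bundle of degree $3(g-1)$ on $\Sigma$, so by Riemann--Roch they form a space of dimension $2g-2$. Choose as many $f_r$ as there are vectors $z_r$ in (\ref{L}), with $\langle(\im t)^3f_r\bar f_{r'}\rangle=\delta_{rr'}$. For $v=(x,y,z_r)$, define
\begin{equation}\label{family}
H(v)=\begin{pmatrix}y&\zeta\\ \zeta^\dagger&x+\psi\end{pmatrix},
\end{equation}
where
\[
\zeta=(\im t)^{3/2}\sum_r\bar f_r\,z_r\,,\qquad \psi=\zeta^\dagger y^{-1}\zeta-\sum_rz_r^\dagger y^{-1}z_r\,.
\]
This family is homogeneous of degree one. It is positive for $y>0$ and $x>\sum z_r^\dagger y^{-1}z_r$. The function $\psi$ lives on $\Sigma$ and has mean zero. The expansion forms are
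\[
\omega_i=\omega_i^0+(\partial_i\psi)\,E_3\,,
\]
with $\omega_i^0$ independent of $v$, and they are linearly independent. We check the criterion.

(i) At each point of $X$,
\[
\det H=\det y\,\Big(x-\sum_r z_r^\dagger y^{-1}z_r\Big)\,,
\]
which is the cubic (\ref{L}). Further, $E_3\wedge E_3=0$, and $E_3\wedge\omega^0_j\wedge\omega_k^0$ is a constant multiple of $\vol$. As $\langle\partial_i\psi\rangle=0$, the triple intersections of the $\omega_i$ equal those of the $\omega^0_i$.

(ii) The off-diagonal part of (\ref{family}) is closed, and so is any 2-form on $\Sigma$. The claim thus follows from (\ref{kuga}).

(iii) Consider the variation
\begin{equation}\label{flow}
\delta y=yR_0y\,,\qquad \delta z_r=yR_0z_r\,,\qquad \delta x=\sum_rz_r^\dagger R_0z_r\,.
\end{equation}
It gives $\delta\zeta=yR_0\zeta$ and $\delta(z_r^\dagger y^{-1}z_{r'})=z_r^\dagger R_0z_{r'}$. Hence $\delta(x+\psi)=\zeta^\dagger R_0\zeta$, and $\delta H=HRH$.

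Since $R_0$ is real and diagonal, (\ref{flow}) is tangent to each of the three parameter spaces in the table of section \ref{s:cond}. This realizes all cubics in (b).

\subsection{Two nilmanifolds}

The remaining cubics arise from invariant forms on twisted tori of the kind considered in \cite{GLMW,KSTT}.

For (c), take the Iwasawa manifold with the $(1,0)$ coframe
\[
d\theta^1=\bth^2\wedge\bth^3\,,\qquad d\theta^2=d\theta^3=0\,,
\]
and $\Omega=\theta^1\wedge\theta^2\wedge\theta^3$. Then $d\Omega=\theta^2\wedge\theta^3\wedge\bth^2\wedge\bth^3$ is real, with $R\propto\diag(1,0,0)$. A constant hermitian matrix $a$ has $da=2a_{11}\im\Omega$.

Let $H$ range over the positive constant matrices with real first column. Then $HRH$ is a real matrix, so the criterion of section \ref{s:crit} holds. With $S=\re H$ and $w=\im H_{23}$, we have $\det H=\det S-S_{11}w^2$.

For $L(-1,P)$ with $P\le2$, we include one complex structure modulus. Take a compact nilmanifold with coframe $u^k,\hat u^k$, $k=1,2,3$, whose only nonzero differentials are
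\[
d\hat u^2=u^3\wedge u^1\,,\qquad d\hat u^3=u^1\wedge u^2\,.
\]
For $t=X^1/X^0$ in the upper half plane, set
\[
\Omega=X^0\bigwedge_{k=1}^3(u^k+t\hat u^k)=X^0\sum_{j=0}^3t^j\chi_j\,,\qquad J=S_{kl}\,u^k\wedge\hat u^l\,,
\]
where
\[
S=\begin{pmatrix}x&z^T\\ z&y1_2\end{pmatrix}>0\,,\qquad z\in\IR^P\subset\IR^2\,.
\]
The 2-forms $\partial_iJ$ are moduli independent, and of type $(1,1)$ for every $t$. Their wedge products with the $\chi_j$ therefore vanish.

The only nonzero products among the $\chi_j$ are $\chi_1\wedge\chi_2=-3\chi_0\wedge\chi_3$. After rescaling, the $\chi_j$ thus form a symplectic basis, with $G\propto(X^1)^3/X^0$. Their span is that of $\Omega$, the primitive $(2,1)$ part of $\partial_t\Omega$, and the conjugates of these. This gives conditions 3 and 4. Next,
\[
dJ=-2y\,\chi_0\,,\qquad d\chi_0=d\chi_1=d\chi_2=0\,,
\]
\[
d\chi_3=-u^1\wedge\hat u^1\wedge(u^2\wedge\hat u^2+u^3\wedge\hat u^3)\,.
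\]
The form $d\chi_3$ corresponds, up to a factor, to $R=\diag(0,1,1)$. The matrix $SRS$ has the same shape as $S$, with $(x,y,z)$ replaced by $(|z|^2,y^2,yz)$. So $d\chi_3$ lies in the span of the $\tomega^i$, and the remaining conditions follow as in section \ref{s:crit}. Finally, $\det S=xy^2-y|z|^2$. This completes the proof of the theorem.

\subsection{The scope of the classification}

The moduli dependence in (\ref{family}) cannot be avoided in general. If $\sigma=0$, the second derivative of $\log\det H=\log K$ shows that $\tr ab$ is constant on $X$ for all $a,b\in V$. Evaluation at a point then embeds $V$ into the hermitian $3\times3$ matrices, and $n\le9$.

The special K\"ahler manifolds $L(0,P,\dot P)$ with $P\dot P\neq0$, and $L(1,P)$, $L(2,P)$ with $P\ge2$, are not symmetric \cite{dWVP}. The corresponding reductions thus lie outside the class studied in \cite{CJPW,JPP}. We have shown that they satisfy the conditions of \cite{KM}, and do not claim that they are consistent truncations. Nor have we classified the prepotential $G$ of the hypermultiplet sector.

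The exclusion of all other cubics applies to exact solutions of the conditions on smooth compact manifolds, for any nonzero charges. It does not conflict with the existence of half-flat mirrors in a topological sense \cite{T}, or with the approximate validity of the ansatz of \cite{GLMW} in a limit. It shows that for intersection numbers outside the list, any such construction must give up at least one of the conditions as an exact statement.

\end{document}
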